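# Which Stratified Horns Have Fillers?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which faces of a horn must be thin if it is to have a filler in every weak complicial set. We answer this for a class of horns which includes all those whose thin faces are among the ones prescribed by Roberts and Verity. The necessary and sufficient condition is the parity condition in Street's 1987 definition of weak ω-category. In particular, Street's and Verity's weak axioms define the same structures. If a single thin edge outside this class is permitted, the question becomes undecidable.

## 1. Introduction

### 1.1. Historical Background

In a simplicial model of higher categories, a horn is an equation for its missing face. Such an equation cannot always be solved, so one designates some simplices as *thin* and demands fillers only when enough faces of the horn are thin. Any definition of this kind must say how many are enough.

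Two answers have been given. Roberts required every face containing the vertices $k-1,k,k+1$ of a $k$-horn to be thin. Street [St1] required this only of those among these faces which satisfy a parity condition. His axioms therefore demand fillers for more horns, and he proved in [St2] that nerves of strict ω-categories have them. The first proposed definition of weak ω-category, made at the end of [St1], uses Street's horns; see also [St3] and Definition St of [Le]. Verity's *weak complicial sets* [V2], on which the later theory is built, use Roberts' horns.

When fillers are unique, the two systems of axioms agree. Verity obtained this as a consequence of his proof of the Street–Roberts conjecture [V1]. That argument passes through strict ω-categories and does not apply when uniqueness is dropped. Nor does it tell us whether Street's parity condition could be relaxed further.

We prove three results.

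- Street's horns have fillers in every weak complicial set, and the two weak definitions coincide (Theorem 13 and Corollary 14).
- Street's condition is necessary. For a large class of horns, which we call *one-sided*, fillers always exist if and only if all of Street's faces are thin (Theorem 21).
- No algorithm decides whether an arbitrary stratified horn always has fillers. This is so even for horns which fail to be one-sided because of one thin edge (Theorem 26).

### 1.2. Relationships to Other Work

Riehl's notes [Ri, §1.4] describe Street's and Verity's weak definitions as equivalent, without proof. We have not found a proof in the literature. For saturated complicial sets one would expect the existence of Street's fillers to be deducible from Loubaton's comparison with other models [Lo]. Our proof is direct and needs no saturation. We know of no earlier form of the necessity and undecidability theorems.

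The equivalence is not formal. Whenever one of Street's horn inclusions differs from Roberts', it is not an anodyne extension (Lemma 15). It is then a trivial cofibration which also has the right lifting property against all anodyne extensions. Campbell [Ca] found a map with the analogous properties in the theory of quasi-categories.

Our main tool is a folding operation. Folding is familiar in strict cubical theory, from the work of Brown and Higgins and of Al-Agl, Brown and Steiner [ABS]. Our folds are weak versions of Steiner's wedge [Ste] of a simplex with a degenerate simplex. The technique of attaching a thin simplex together with one of its faces is used throughout [V1] and [V2]. The parity argument in Theorem 21 is a form of Gale's evenness condition for cyclic polytopes.

### 1.3. Overview and Structure

Section 2 fixes notation and recalls the two definitions. Section 3 shows that a finite sequence of folds turns Street's horns into Roberts' horns, and that fillers can be recovered after each fold. Section 4 constructs complicial sets containing unfillable horns and proves the classification. Section 5 applies the same construction to the word problem for groups.

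## 2. Stratified Sets and Their Horns

### 2.1. Weak Complicial Sets

**Definition 1 (stratified sets).** A *stratified set* is a simplicial set with a set of *thin* simplices, which contains all degenerate simplices and no vertices. Maps are required to preserve thinness. A simplicial subset is *regular* when given the induced thin simplices. An inclusion is *entire* if it is bijective on simplices.

**Notation 2 (faces and markings).** We identify the non-degenerate simplices of $\Delta[m]$ with the non-empty subsets of $[m]=\{0,\dots,m\}$, which we call *faces*. A *facet* is a face of codimension one. We write $S+a$ and $S-a$ for the insertion and removal of an element, and $x|S$ for the face of an $m$-simplex $x$ determined by $S$.

Given $m\ge1$ and $k\in[m]$, put
$$K=\{k-1,k,k+1\}\cap[m],\qquad D=[m]-k .$$
The horn $\Lambda=\Lambda^k[m]$ contains all faces except $[m]$ and $D$.

A *marking* is a set $T$ of faces of positive dimension with $[m]\in T$ and $D\notin T$. Making its members thin gives a stratified set $\Delta_T$, in which the horn is a regular subset $\Lambda_T$. A *$T$-horn* in $A$ is a map $\Lambda_T\to A$, and a *filler* is an extension to $\Delta_T$. For $m\geq2$, the marking $T^+$ is obtained from $T$ by adding all facets other than $D$.

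*Roberts' marking* is $\mathrm{Rob}=\{S\subseteq [m]: K\subseteq S\}$. An $m$-simplex $x$ is *admissible at $k$* if $x|S$ is thin for all $S\in\mathrm{Rob}$.

**Definition 3 (weak complicial sets [V2]).** A stratified set $A$ is a *weak complicial set* if, for all $m$ and $k$:

1. every $\mathrm{Rob}$-horn in $A$ has a filler;
2. for $m\ge2$, every map $\Delta_{\mathrm{Rob}^+}\to A$ carries $D$ to a thin simplex.

It is a *strict complicial set* if the fillers in (1) are unique. By [V1], strict complicial sets are nerves of strict ω-categories.

The inclusions expressing (1) and (2) are the *horn extensions* and *thinness extensions*. An *anodyne extension* is a retract of a transfinite composite of pushouts of these.

**Recall 4 (Verity's model structure [V2, §6]).** Stratified sets carry a model structure in which the cofibrations are the monomorphisms and the fibrant objects are the weak complicial sets. Every anodyne extension is a trivial cofibration.

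**Lemma 5.** *Let $i\colon X\to X'$ be an entire inclusion. If every map from $X$ to a weak complicial set extends to $X'$, then $i$ is a trivial cofibration.*

*Proof.* Choose a trivial cofibration $j\colon X\to A$ with $A$ fibrant, and extend it to $j'\colon X'\to A$. The pushout of $j$ along $i$ is $j'$, because forming it only marks simplices which are already thin in $A$. So $j'$ is a trivial cofibration, and two-out-of-three applies. ∎

### 2.2. Street's Marking

**Definition 6 (Street's marking).** Let $S\in\mathrm{Rob}$. A *gap* of $S$ is an element of $[m]\smallsetminus S$. The *count* at a gap $c$ is the number of elements of $S\smallsetminus K$ lying strictly between $k$ and $c$. *Street's marking* $\mathrm{St}$ consists of those $S\in\mathrm{Rob}$ all of whose counts are even.

Equivalently, the elements of $K\cup([m]\smallsetminus S)$ alternate in parity. This is the form given in [Le], where such an $S$ is called *$k$-alternating*.

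*Street's axioms* are conditions (1) and (2) of Definition 3 with $\mathrm{St}$ in place of $\mathrm{Rob}$.

**Observation 7 (the sizes of the two markings).** Gaps are chosen independently on the two sides of $K$. If one side has $b\geq2$ vertices, then either the vertex nearest $K$ is a gap or the nearest two both belong to $S$. It follows that
$$|\mathrm{St}|=F_{k+1}F_{m-k+1},$$
where $F_1=F_2=1,\ F_3=2,\dots$ are the Fibonacci numbers. By contrast $|\mathrm{Rob}|=2^{m+1-|K|}$.

The markings differ exactly when $k\ge3$ or $m-k\geq3$. For example, if $m=4$ and $k=1$, then Roberts requires the face $0123$ to be thin and Street does not.

## 3. Folding

Throughout this section $m$ and $k$ are fixed.

### 3.1. Folds of Markings

**Definition 8 (folds).** Let $v$ be a vertex with $0<v<m$ and $|v-k|\ge2$. Let $u$ be the neighbour of $v$ nearer to $k$, and let $w$ be its other neighbour. Note that $u,v,w\in D$. For each face $S$ define a set of faces
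$$
\varphi_v(S)=
\begin{cases}
\{S\} & \text{if } v\notin S \text{ or } u,v,w\in S,\\
\emptyset & \text{if } u,v\in S,\ w\notin S,\\
\{S-v+u\} & \text{if } v\in S,\ u,w\notin S,\\
\{S,\ S-w+u\} & \text{if } v,w\in S,\ u\notin S.
\end{cases}
$$
A marking $T'$ is a *fold of $T$ at $v$* if $\varphi_v(S)\subseteq T$ for all $S\in T'$.

**Lemma 9.** *There is a sequence of markings $\mathrm{St}=T_0,T_1,\dots,T_N=\mathrm{Rob}$, each of which is a fold of its predecessor.*

*Proof.* Put $\|S\|=\sum_{s\in S}|s-k|$. We make three observations.

(i) *If $S\in\mathrm{Rob}$, then $\varphi_v(S)\subseteq\mathrm{Rob}$, and every member $S'\neq S$ of $\varphi_v(S)$ has $\|S'\|<\|S\|$.* Indeed, $v$ and $w$ lie outside $K$, and $u$ is nearer to $k$ than either.

(ii) *If $S\in\mathrm{St}$, then $\varphi_v(S)\subseteq\mathrm{St}$.* The third case of Definition 8 cannot occur, since $u$ and $w$ would be gaps whose counts differ by one. In the fourth case, passing to $S-w+u$ replaces the gap $u$ by the gap $w$, whose count is larger by two. All other counts are unchanged.

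(iii) *If $S\in\mathrm{Rob}\smallsetminus\mathrm{St}$, then $S\notin\varphi_v(S)$ for some $v$.* Choose a gap $c$ with odd count. Among the elements of $S\smallsetminus K$ between $k$ and $c$, let $v$ be the nearest to $c$. Then $v\in S$ and $w\notin S$, so the second or third case applies.

List $\mathrm{Rob}\smallsetminus\mathrm{St}$ as $S_1,\dots,S_N$ with $\|S_i\|$ non-decreasing, and put $T_i=\mathrm{St}\cup\{S_1,\dots,S_i\}$. By (i) and (ii), every $\varphi_v$ sends members of $T_{i-1}$ to subsets of $T_{i-1}$. By (i) and (iii), some $\varphi_v$ also sends $S_i$ to a subset of $T_{i-1}$. ∎

### 3.2. The Folding Lemma

**Definition 10 (good markings).** A marking $T$ is *good* if the following hold.

- (a) The inclusion $\Lambda_T\to\Delta_T$ is a trivial cofibration.
- (b) If $m\geq 2$, every map from $\Delta_{T^+}$ to a weak complicial set carries $D$ to a thin simplex.
- (c) Fillers of $T$-horns are unique in any weak complicial set in which fillers are unique for all of Roberts' horns in $\Delta[m]$ and $\Delta[m+1]$.

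The marking $\mathrm{Rob}$ is good. A marking which contains a good marking is good. For (a), this is because its additional faces lie in the horn, so that its horn inclusion is a pushout of the original one.

**Observation 11 (the stratified set of a fold).** Let $T'$ be a fold of $T$ at $v$. Insert a new vertex $a$ between $u$ and $v$, obtaining an ordered set $V=[m]+a$. Form the pushout
$$W=\Delta[V]\sqcup_{\Delta[V-w]}\Delta\bigl[[m]-w\bigr]$$
along the degeneracy which sends $a$ to $u$.

The non-degenerate simplices of $W$ are the faces of $[m]$ and, for each face $S$ containing $v$ and $w$, the two simplices
$$b_S=S+a,\qquad c_S=S-v+a .$$
We make thin the members of $T$, every $b_S$, and those $c_S$ with $S\in T'$. Thus $\Delta_T$ is a regular subset of $W$.

The facets of $b_S$ are as follows.

| vertex omitted | facet |
|---|---|
| $v$ | $c_S$ |
| $a$ | $S$ |
| $w$ | $S-w+u$ if $u\notin S$; a degeneracy of $S-w$ if $u\in S$ |
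| any other $s$ | $b_{S-s}$ |

The facet omitting $w$ always lies in $\Lambda$, since $w\ne k$.

The simplex $b_S$ is admissible at $v$, because its faces containing $a,v,w$ all have the form $b_{S'}$. If $u\in S$, then $b_S$ is also admissible at $a$. Indeed, a face containing $u,a,v$ has the form $b_{S'}$ if it contains $w$, and is degenerate otherwise.

**Lemma 12 (folding lemma).** *If a fold $T'$ of $T$ is good, then $T$ is good.*

*Proof.* Let $W_0\subseteq W$ be the regular subset obtained by omitting the six simplices $S,b_S,c_S$ with $S\in\{D,[m]\}$. Let $W_1$ be the regular subset obtained from $W_0$ by adding $c_D$ and $c_{[m]}$.

*Step 1: the inclusions $\Lambda_T\to W_0$ and $W_0\cup\Delta_T\to W$ are anodyne, and hence so is $\Delta_T\to W$.*

Attach the pairs $b_S,c_S$ in order of increasing $|S|$. By the table, the horn of $b_S$ at $v$ is already present, so the pair is attached by a horn extension. If $S\in T'$, the facets omitting $a$ and $w$ are degenerate or belong to $\varphi_v(S)\subseteq T$. A thinness extension then makes $c_S$ thin.

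*Step 2: the inclusion $W_0\to W_1$ is a pushout of $\Lambda_{T'}\to\Delta_{T'}$.*

Let $y\colon\Delta[m]\to W$ be the face $V-v$, so that $a$ takes the place of $v$. The simplex $y|S$ is:

- $S$, if $v\notin S$;
- $c_S$, if $v,w\in S$;
- degenerate, if $u,v\in S$ and $w\notin S$;
- $S-v+u$, in the remaining case.

In each case it is thin when $S\in T'$. So $y$ is a map $\Delta_{T'}\to W$. It carries $\Lambda_{T'}$ into $W_0$, and carries the two remaining faces to $c_D$ and $c_{[m]}$. This proves the claim.

*Step 3: the inclusion $W_1\to W$ is a composite of pushouts of a horn extension in $\Delta[m]$, a horn extension in $\Delta[m+1]$, and a thinness extension.*

The horn of $b_D$ at $a$ lies in $W_1$, and filling it adds $b_D$ and $D$. The horn of $b_{[m]}$ at $a$ is then present, and filling it adds $b_{[m]}$ and $[m]$. The facets of $b_{[m]}$ omitting the neighbours of $a$ are $b_{[m]-u}$ and $c_{[m]}$. Both are thin, so a thinness extension makes $[m]$ thin.

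We now verify the conditions of Definition 10 for $T$.

(a) By the three steps and (a) for $T'$, both $\Lambda_T\to W$ and $\Delta_T\to W$ are trivial cofibrations. Apply two-out-of-three.

(b) If $S$ is a facet other than $D$, then $\varphi_v(S)$ consists of facets other than $D$. So $(T')^+$ is a fold of $T^+$, and we may form $W$ for this pair. By Step 1, a map $x$ from $\Delta_{T^+}$ to a weak complicial set extends to a map $\bar x$ on $W$. Condition (b) for $T'$, applied to $\bar x y$, shows that $\bar x(c_D)$ is thin.

The simplex $\bar x(b_D)$ is admissible at $a$. Its facets omitting $u$ and $v$ are $\bar x(b_{D-u})$ and $\bar x(c_D)$, which are thin. Hence its facet $x(D)$ is thin.

(c) Let $x_1,x_2$ fill the same $T$-horn. Choose one extension of this horn to $W_0$ and glue it to each $x_i$. By Step 1, the two resulting maps extend to maps $\bar x_1,\bar x_2$ on $W$ which agree on $W_0$. They agree on $W_1$ by Step 2 and (c) for $T'$. They then agree on $W$ by Step 3, so $x_1=x_2$. ∎

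### 3.3. Fillers for Street's Horns

**Theorem 13.** *Every marking which contains $\mathrm{St}$ is good.*

*Proof.* The marking $\mathrm{Rob}$ is good. Applying Lemma 12 backwards along the sequence of Lemma 9 shows that $\mathrm{St}$ is good. ∎

**Corollary 14.** *A stratified set satisfies Street's axioms if and only if it is a weak complicial set. In that case, for any $n\geq 0$, fillers are unique for all of Street's horns with $m>n$ if and only if they are unique for all of Roberts' horns with $m>n$.*

*Proof.* The implications from Roberts' horns to Street's are Theorem 13. The converses hold because $\mathrm{St}\subseteq\mathrm{Rob}$ and the faces in $\mathrm{Rob}\smallsetminus\mathrm{St}$ lie in the horn. ∎

Various authors impose further conditions on thin simplices, such as degeneracy of thin edges, maximality or saturation. Any such condition selects the same objects under either system of axioms.

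The auxiliary simplices of $W$ are needed because Street's horn inclusions are not anodyne in general.

**Lemma 15.** *If the marking $T$ does not contain $\mathrm{Rob}$, then $\Lambda_T\to\Delta_T$ has the right lifting property against all anodyne extensions. In particular it is not anodyne.*

*Proof.* Lifts against thinness extensions exist because $\Lambda_T$ is regular. For horn extensions, let $\alpha\colon[n]\to[m]$ be a simplex of $\Delta_T$, admissible at $j$, whose horn at $j$ lies in $\Lambda$. We must show that $\alpha$ lies in $\Lambda$.

If it does not, its image contains $D$. For each $i\ne j$, the facet of $\alpha$ omitting $i$ lies in $\Lambda$. So $\alpha(i)$ belongs to $D$ and has no other preimage. Hence $\alpha$ is injective, with image $D$ or $[m]$.

The first is impossible, since $\alpha$ is thin and $D\notin T$. In the second case $\alpha$ is the identity and $j=k$, which gives $\mathrm{Rob}\subseteq T$, a contradiction.

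Finally, an inclusion which lifts against itself is invertible, and this one is not. ∎

## 4. Horns Without Fillers

### 4.1. Twisting by Cocycles

By a *$q$-cocycle* we shall mean a normalised integral simplicial $q$-cocycle all of whose values lie in $\mathbb N=\{0,1,2,\dots\}$.

Suppose a $q$-cochain $g$ on $\Delta[q+1]$ vanishes on every facet containing $j$ and its neighbours. Then the cocycle condition reads
$$g([q+1]-j)=\sum_{j'\text{ a neighbour of }j}g([q+1]-j'). \tag{$*$}$$

**Definition 16 (twists).** Let $Y$ be a weak complicial set. Call a simplicial subset $Y_0\subseteq Y$ *closed* if it contains every simplex which is admissible at some vertex $j$ and whose facet omitting $j$ lies in $Y_0$.

For closed $Y_0$ and $q\ge1$, define a stratified set $X_q(Y,Y_0)$ as follows. An $r$-simplex is a pair $(y,g)$, where $y$ is an $r$-simplex of $Y$ and $g$ is a $q$-cocycle on $\Delta[r]$ such that
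$$y|S\in Y_0\ \Longrightarrow\ g(S)=0 .$$
Simplicial operators act by pullback. The pair is thin if $y$ is thin and either $r\ne q$ or $g=0$.

**Lemma 17.** *The stratified set $X_q(Y,Y_0)$ is a weak complicial set. It is strict if $Y$ is strict.*

*Proof.* Consider one of Roberts' horns at $j$ in $\Delta[r]$, with missing facet $D$. Fill its first component by a simplex $y$ of $Y$. We claim that the cocycle $g$ then has exactly one extension making $(y,g)$ a filler.

- If $r<q$ or $r>q+2$, there are no new values or conditions.
- If $r=q$, thinness forces $g([r])=0$.
- If $r=q+1$, formula $(*)$ determines $g(D)\in\mathbb N$. If $y|D\in Y_0$, then $y\in Y_0$ by closedness. All terms of the sum then vanish, so $g(D)=0$ as required.
- If $r=q+2$, all values are given. The cocycle condition on $D$ follows from those on the other facets, since $\delta\delta g=0$.

The thinness axiom follows from the same axiom in $Y$, together with $(*)$ when $r=q+1$. ∎

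**Lemma 18 (an obstruction to filling).** *Let $T$ be a marking with $m\ge2$, and let $k'$ be a neighbour of $k$ such that $E=[m]-k'$ is not in $T$. Let $Y_0\subseteq Y$ be closed. Suppose that $y\colon\Delta_T\to Y$ is the only filler of its horn, and that*
$$y|D\in Y_0,\qquad y|E\notin Y_0 .$$
*Then some $T$-horn in $X_{m-1}(Y,Y_0)$ has no filler.*

*Proof.* Let $g$ be the $(m-1)$-cochain on $\Lambda$ with value $1$ on $E$ and $0$ on the other facets. It is a cocycle because $\Lambda$ has dimension $m-1$. Since $E\notin T$ and $y|E\notin Y_0$, the pair $(y|\Lambda,g)$ is a $T$-horn.

A filler would have first component $y$, so it would have $g(D)=0$. But the cocycle condition on $[m]$ forces $g(D)=1$. ∎

**Lemma 19.** *For $p\geq1$, let $B_p=X_p(\Delta[0],\emptyset)$ be the strict complicial set of $p$-cocycles. The zero cocycles form a closed subset of $B_p$.*

*Proof.* Let $f$ be a simplex of $B_p$ which is admissible at $j$ and vanishes on all $p$-faces omitting $j$. Let $\rho$ be a $p$-face containing $j$. We show that $f(\rho)=0$.

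If $\rho$ contains all neighbours of $j$, this holds by admissibility.

If $\rho$ omits exactly one neighbour $e$, apply $(*)$ to $\rho+e$. The left side is zero, and the right side is a sum of natural numbers which includes $f(\rho)$.

If $\rho$ omits two neighbours, let $e$ be one of them. By the preceding cases and the hypothesis, $f$ vanishes on every facet of $\rho+e$ other than $\rho$. The cocycle condition gives $f(\rho)=0$. ∎

### 4.2. The Classification of One-Sided Markings

**Definition 20 (one-sided markings).** A marking $T$ is *one-sided* if $k$ has a neighbour $k'$ such that every member of $T$ containing $K-k'$ also contains $k'$.

Every marking contained in $\mathrm{Rob}$ is one-sided, but the class is much larger. For an inner horn, it suffices that no thin face should contain $k-1$ and $k$ while omitting $k+1$. For $k=0$, the condition is that every thin face containing $0$ contains $1$.

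**Theorem 21.** *For a one-sided marking $T$, the following are equivalent.*

1. *$T$ contains $\mathrm{St}$.*
2. *The inclusion $\Lambda_T\to\Delta_T$ is a trivial cofibration.*
3. *Every $T$-horn in every weak complicial set has a filler.*
4. *Every $T$-horn in every strict complicial set has a filler.*

*Proof.* Theorem 13 gives (1)⇒(2), and (2)⇒(3)⇒(4) are immediate. Suppose that (1) fails, and choose $\sigma\in\mathrm{St}\smallsetminus T$. Its dimension $p$ satisfies $1\le p\le m-1$.

*Case $p=m-1$.* Here $\sigma=[m]-c$, and the count $|c-k|-2$ is even. The cochain on $\Lambda$ with value $1$ on $\sigma$ and $0$ elsewhere is a $T$-horn in $B_p$. Since $c\equiv k \pmod 2$, a filler would take the value $-1$ on $D$. So there is none.

*Case $p\le m-2$.* Let $k'$ be as in Definition 20, and put $\tau=\sigma-k'$. We claim that any two elements of $[m]\smallsetminus\tau$ have an even number of elements of $\tau$ between them.

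These elements are $k'$ and the gaps of $\sigma$. Between $k'$ and a gap $c$ on the same side of $k$, the number in question is the count at $c$. If $c$ lies on the other side, it is that count plus two. Both are even, and the claim for two gaps follows by addition or subtraction.

Define a $p$-cochain on $\Delta[m]$ by
$$f(\rho)=\begin{cases}1&\text{if }\tau\subset\rho,\\0&\text{otherwise.}\end{cases}$$
On a $(p+1)$-face not containing $\tau$, every term of $\delta f$ vanishes. On a face $\tau+c+c'$ there are two non-zero terms, and by the claim they have opposite signs. So $f$ is a $p$-cocycle.

Suppose $\rho\in T$ is a $p$-face with $f(\rho)=1$. Then $\rho$ contains $K-k'$, so it contains $k'$. Hence $\rho=\sigma$, contrary to the choice of $\sigma$. Therefore $f$ is a map $\Delta_T\to B_p$. It is the only filler of its horn, since all $p$-faces lie in $\Lambda$.

Now $f|D=0$, because $k\in\tau$. The facet $E=[m]-k'$ is not in $T$, by one-sidedness. It contains $\tau+c$ for any gap $c$ of $\sigma$, so $f|E\ne0$. Lemmas 17, 18 and 19 now provide a strict complicial set containing a $T$-horn with no filler. ∎

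Thus $\mathrm{St}$ is the least marking contained in $\mathrm{Rob}$ whose horns can be filled in all nerves of strict ω-categories. By Theorem 13, every choice of markings between $\mathrm{St}$ and $\mathrm{Rob}$ defines the same weak complicial sets.

## 5. Arbitrary Markings

### 5.1. The Marking Associated with a Word

By the Novikov–Boone theorem [Ro, Chapter 12], there is a finitely presented group $\Gamma$ with unsolvable word problem. Fix a finite connected simplicial complex with fundamental group $\Gamma$, and let $P$ be its poset of faces. Let $\Pi$ be the groupoid obtained by inverting all arrows of $P$. We identify $\Gamma$ with the automorphism group in $\Pi$ of a chosen element $p_0\in P$.

From a word in the generators of $\Gamma$ we can compute a closed zigzag in $P$ which represents it:
$$p_0\le p_1\ge p_2\le\dots\ge p_n=p_0,\qquad n\ge2\text{ even}.$$

**Notation 22.** Let $Z$ be the poset $z_0<z_1>z_2<\dots>z_n$. Let $Q$ be the poset on $Z\sqcup P\sqcup\{o,t,e\}$ generated by the orders of $Z$ and $P$ together with
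$$z_i<p_i\quad(0\le i\le n),\qquad p_0<t,\qquad o<z_n<e .$$
We have $z_i<p$ in $Q$ exactly when $p_i\le p$ in $P$.

The only element below $z_n$ is $o$, and $e$ is maximal. We may therefore identify $Q$ with $[m]$ by a linear extension in which
$$o=0,\qquad z_n=1,\qquad e=m .$$
Note that $m\ge6$.

Take $k=0$, and let $T$ consist of:

- all members of $\mathrm{St}$ except the edge $\{0,1\}$;
- all edges joining comparable elements of $Z$, or comparable elements of $P$;
- the edges $\{z_0,t\}$ and $\{0,t\}$;
- all triangles which are chains in $Q-o$, and the triangle $\{0,1,t\}$.

The only triangle in $\mathrm{St}$ is $\{0,1,m\}$, so every triangle in $T$ is a chain of $Q$. The only member of $T$ containing $0$ but not $1$ is the edge $\{0,t\}$.

### 5.2. Trivial Words

**Lemma 23.** *If the word is trivial in $\Gamma$, then $\Lambda_T\to\Delta_T$ is a trivial cofibration.*

*Proof.* Let $A$ be a weak complicial set. Consider the simplices of $A$ all of whose faces of dimension at least two are thin. By Definition 3 they form a quasi-category; let $H$ be its homotopy category.

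The thinness axioms for $m=2$ say that if two edges of a thin triangle are thin, so is the third. In particular, an edge homotopic to a thin edge is thin. Filling outer horns gives each thin edge a thin inverse. So the thin edges are exactly the representatives of the arrows of a subgroupoid $H^t\subseteq H$.

Now let $x\colon\Lambda_T\to A$ be given. The marked triangles define a functor $h\colon Q-o\to H$, and this sends the arrows of $Z$ and of $P$ into $H^t$. Put
$$\eta_i=h(z_i<p_i),\qquad s=h(p_0<t).$$
Let $\zeta\colon h(z_0)\to h(z_n)$ be the arrow of $H^t$ obtained by traversing $Z$. Let $\mu$ be the automorphism of $h(p_0)$ obtained by traversing the zigzag in $P$.

The $\eta_i$ form a natural transformation, so $\eta_n\zeta=\mu\eta_0$. The restriction of $h$ to $P$ factors through $\Pi$, and the word is trivial, so $\mu$ is the identity. Hence
$$h(z_n<t)\,\zeta=s\eta_n\zeta=s\eta_0=h(z_0<t)\in H^t .$$
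It follows that $x|\{1,t\}$ is thin. The triangle $\{0,1,t\}$ and the edge $\{0,t\}$ are thin, so $x|\{0,1\}$ is thin as well.

Put $\bar T=T\cup\{\{0,1\}\}$. By Lemma 5, the inclusion $\Lambda_T\to\Lambda_{\bar T}$ is a trivial cofibration, and so is its pushout $\Delta_T\to\Delta_{\bar T}$. By Theorem 13, so is $\Lambda_{\bar T}\to\Delta_{\bar T}$. Apply two-out-of-three. ∎

### 5.3. Non-trivial Words

We use a category with the three objects $\mathbb N$, $\Gamma\times\mathbb N$ and $\{0,1\}$. Between any two objects, its arrows are all functions, which have *weight* $0$, together with a symbol $\top_i$ of weight $i$ for each $i\ge1$. Functions compose as usual. Any other composite is the symbol whose weight is the sum of the two weights.

Write $|\phi|$ for the weight of $\phi$. Order parallel arrows by putting $\phi\le\psi$ when $\phi=\psi$ or $|\phi|<|\psi|$. Composition preserves this order.

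Let $Y$ be the Duskin nerve of this locally ordered 2-category. Thus an $r$-simplex $y$ consists of objects $y_0,\dots,y_r$ and arrows $y_{ij}\colon y_i\to y_j$ for $i\le j$, such that
$$y_{ii}=\mathrm{id},\qquad y_{ij}\le y_{lj}\,y_{il}\quad(i\le l\le j).$$
An edge is thin if it is a bijection. A triangle is thin if its inequality is an equality. All higher simplices are thin.

Put $\ell(y)=\sum_{i<r}|y_{i,i+1}|$. For $\lambda\in\mathbb N$, let $Y_\lambda$ consist of those simplices $y$ such that either

- $\ell(y)<\lambda$, or
- $\ell(y)=\lambda$ and $y_{0r}$ is not a constant function.

**Lemma 24.** *The stratified set $Y$ is a weak complicial set, and each $Y_\lambda$ is a closed simplicial subset of it.*

*Proof.* Horns in $\Delta[1]$ are filled by identities. Horns in $\Delta[2]$ are filled by composing, using the inverse of the thin edge in the outer cases. The thinness axiom in $\Delta[2]$ is two-out-of-three for bijections.

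For a horn at $1$ in $\Delta[3]$, we have $y_{02}=y_{12}y_{01}$, and so
$$y_{03}\le y_{13}y_{01}\le y_{23}y_{12}y_{01}=y_{23}y_{02}.$$
For a horn at $0$, we have $y_{0j}=y_{1j}y_{01}$ with $y_{01}$ invertible. Cancelling it from $y_{03}\le y_{23}y_{02}$ gives $y_{13}\le y_{23}y_{12}$. In both cases equalities in the horn give an equality on the missing face. The horns at $2$ and $3$ are dual. In higher dimensions all the data and conditions already lie in the horn.

Next let $y'=y\cdot\alpha$, where the operator $\alpha$ has first value $i$ and last value $j$. The inequalities defining a simplex give
$$\ell(y)\ge|y_{0i}|+\ell(y')+|y_{jr}| .$$
Suppose that $y\in Y_\lambda$ and $y'\notin Y_\lambda$. Then $\ell(y)=\ell(y')=\lambda$, the arrow $y_{ij}$ is a constant function, and $y_{0i}$ and $y_{jr}$ are functions. The inequality $y_{0r}\le y_{jr}y_{ij}y_{0i}$ has right side of weight zero, so it is an equality. Thus $y_{0r}$ is constant, a contradiction. Hence $Y_\lambda$ is a simplicial subset.

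Finally, deleting a vertex at which $y$ is admissible preserves $\ell(y)$. It preserves $y_{0r}$ up to composition with a bijection. So $Y_\lambda$ is closed. ∎

**Lemma 25.** *If the word is non-trivial in $\Gamma$, then some $T$-horn in some weak complicial set has no filler.*

*Proof.* Choose a functor $\chi\colon\Pi\to\Gamma$ which is the identity on the automorphisms of $p_0$. Let $\gamma_i$ be its value on the first $i$ steps of the zigzag. Then $\gamma_0=1$ and $\gamma_n\ne1$.

Define a functor $\Phi$ from $Q$ to sets as follows.

- On $P$, it has value $\Gamma\times\mathbb N$, and arrows act by left multiplication through $\chi$.
- On $Z$, it is constant at $\mathbb N$, and $\Phi(z_i<p_i)(b)=(\gamma_i,b)$.
- $\Phi(t)=\mathbb N$. The map $\Phi(p_0<t)$ sends $(1,b)$ to $b$, and sends $(\gamma,b)$ to $\max(b-1,0)$ when $\gamma\ne1$.
- $\Phi(o)=\mathbb N$, and $\Phi(o<z_n)(b)=b+1$.
- $\Phi(e)=\{0,1\}$, and $\Phi(z_n<e)$ is the characteristic function of $\{0\}$.

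The maps $\Phi(z_i<p_i)$ are natural in $z_i\in Z$, so $\Phi$ is well defined on $Z\sqcup P$. Each of $t$, $o$ and $e$ is adjoined by a single generating arrow, which imposes no further relation.

Notice that $\Phi(z_0<t)$ and $\Phi(o<t)$ are identities. Also, $\Phi(o<e)$ is constant, while $\Phi(z_n<e)$ is not.

For $i<j$ in $[m]$, put $y_{ij}=\Phi(i<j)$ if $i<j$ in $Q$, and $y_{ij}=\top_1$ otherwise. On a chain of $Q$ the triangle inequality is an equality. On any other triangle its right side has positive weight and its left side is a function or $\top_1$, so it holds.

Thus $y$ is an $m$-simplex of $Y$. It sends the edges in $T$ to bijections and the triangles in $T$ to equalities, so it is a map $\Delta_T\to Y$. It is the only filler of its horn, because a simplex of $Y$ is determined by its edges.

Put $\lambda=\ell(y)$ and $E=[m]-1$. The face $E$ is not in $T$. We have $|y_{01}|=0$. We also have $|y_{02}|=|y_{12}|$, since $0$ and $1$ have the same elements of $\{2,\dots,m\}$ above them in $Q$. Hence
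$$\ell(y|D)=\ell(y|E)=\lambda .$$
The edge $y_{1m}$ is not constant, whereas $y_{0m}$ is. So $y|D\in Y_\lambda$ and $y|E\notin Y_\lambda$. Lemmas 17, 18 and 24 complete the proof. ∎

### 5.4. Undecidability

**Theorem 26.** *There is no algorithm which, given $m$, $k$ and a marking $T$, decides whether every $T$-horn in every weak complicial set has a filler. Nor is there one which decides whether $\Lambda_T\to\Delta_T$ is a trivial cofibration.*

*Both statements remain true for the markings with $k=0$ in which exactly one thin face contains $0$ but not $1$, that face being an edge.*

*Proof.* The marking of Notation 22 has the stated form and is computable from the word. By Lemmas 23 and 25, it has either property if and only if the word is trivial in $\Gamma$. ∎

When no thin face contains $0$ without $1$, Theorem 21 decides both questions. We close by checking that neither theorem depends on allowing unsaturated complicial sets.

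**Observation 27 (saturation).** We use the two-sided form of the saturation condition of [Ri], which implies the one-sided forms. It concerns a simplex with four consecutive vertices $c_0,c_1,c_2,c_3$. The hypothesis is that every face meeting these in $\{c_0,c_2\}$, in $\{c_1,c_3\}$, or in at least three vertices is thin. The conclusion is that every face meeting them in two vertices is thin.

Twisting preserves saturation. To see this, fix a set $L$ of $q-1$ other vertices and write $g_{ij}=g(L+c_i+c_j)$. Formula $(*)$ gives
$$0=g_{02}=g_{01}+g_{12},\qquad 0=g_{13}=g_{12}+g_{23},\qquad g_{03}=g_{01}+g_{13}.$$
So all the $g_{ij}$ vanish.

The point is saturated, and so is the nerve $Y$ of Section 5.3. For edges of $Y$, this is two-out-of-six for bijections. For triangles, take a vertex $v<c_0$ and put $\psi_i=y_{c_ic_3}\,y_{vc_i}$. Then
$$\psi_3\le\psi_2\le\psi_1\le\psi_0,\qquad \psi_2=\psi_0,\qquad \psi_3=\psi_1 .$$
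So the $\psi_i$ are all equal. Cancelling bijections shows that each triangle $\{v,c_i,c_j\}$ is thin. The case $v>c_3$ is dual.

All our unfillable horns therefore lie in saturated complicial sets whose simplices above dimension $m-1$ are thin. By [Lo], these are models of $(\infty,m-1)$-categories. Consequently Theorems 21 and 26 also hold when fillers are demanded only in $(\infty,n)$-categories, with $n$ ranging over the natural numbers.

## References

[ABS] F. A. Al-Agl, R. Brown and R. Steiner, *Multiple categories: the equivalence of a globular and a cubical approach*, Adv. Math. 170 (2002), 71–118.

[Ca] A. Campbell, *A counterexample in quasi-category theory*, Proc. Amer. Math. Soc. 148 (2020), 37–40.

[Le] T. Leinster, *A survey of definitions of n-category*, Theory Appl. Categ. 10 (2002), 1–70.

[Lo] F. Loubaton, *The complicial model of (∞,ω)-categories*, arXiv:2207.08504.

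[Ri] E. Riehl, *Complicial sets, an overture*, arXiv:1610.06801.

[Ro] J. J. Rotman, *An Introduction to the Theory of Groups*, 4th ed., Springer, 1995.

[Ste] R. Steiner, *Complicial structures in the nerves of omega-categories*, Theory Appl. Categ. 28 (2013), 780–803.

[St1] R. Street, *The algebra of oriented simplexes*, J. Pure Appl. Algebra 49 (1987), 283–335.

[St2] R. Street, *Fillers for nerves*, Lecture Notes in Math. 1348, Springer, 1988, 337–341.

[St3] R. Street, *Weak omega-categories*, Contemp. Math. 318 (2003), 207–213.

[V1] D. Verity, *Complicial sets characterising the simplicial nerves of strict ω-categories*, Mem. Amer. Math. Soc. 193 (2008), no. 905; arXiv:math/0410412.

[V2] D. Verity, *Weak complicial sets I. Basic homotopy theory*, Adv. Math. 219 (2008), 1081–1149; arXiv:math/0604414.
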